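\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\US}{\mathbb{S}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A short proof of resolvent bounds for radial potentials]{A short proof of the semiclassical resolvent bounds for radial potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two estimates of Datchev, Galkowski and Shapiro for the operator $-h^2\Delta+V(|x|)$ on $\R^n$, $n\ge2$, with $V$ real, bounded and compactly supported. At positive energies, the weighted resolvent is $O(e^{C/h})$, and it is $O(h^{-1})$ outside a ball of sharp radius. The tools are Gronwall's inequality and integration by parts, and dimension two needs no separate treatment. The same tools extend the exponential bound to short range radial potentials.
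\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $n\ge2$, and let $V\in L^\infty([0,\infty);\R)$ have compact support. This note concerns the operator
\[
P=-h^2\Delta+V(|x|),\qquad h>0,
\]
which is self-adjoint on $L^2(\R^n)$ with domain $H^2(\R^n)$. We write $r=|x|$ and $\langle x\rangle=\langle r\rangle=(1+r^2)^{1/2}$, and we fix numbers $0<E_{\min}\le E_{\max}$ and $1/2<s\le1$.

Our purpose is to give a simple proof of the two main theorems of Datchev, Galkowski and Shapiro \cite{dgs}. The first is a global bound.

\begin{theorem}\label{t:exp}
There are $C,h_0>0$ such that, whenever $0<h\le h_0$, $E\in[E_{\min},E_{\max}]$ and $\ep>0$,
\begin{equation}\label{e:exp}
\|\langle x\rangle^{-s}(P-E-i\ep)^{-1}\langle x\rangle^{-s}\|_{L^2(\R^n)\to L^2(\R^n)}\le e^{C/h}.
\end{equation}
\end{theorem}

The second removes the exponential loss beyond an explicit radius. Let $R_0\ge0$ be the least number such that $V=0$ almost everywhere on $(R_0,\infty)$, and set
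\begin{equation}\label{e:R1}
M_0(E)=\max\Big\{ER_0^2,\ \esssup_{0<r<R_0}r^2(E-V(r))\Big\},\qquad R_1(E)=\sqrt{M_0(E)/E}.
\end{equation}
Thus $M_0$ is the infimum of those $m>0$ for which $V+mr^{-2}\ge E$ almost everywhere near $(0,R_0]$, which is how it is defined in \cite{dgs}. Note that $R_1$ is bounded on $[E_{\min},E_{\max}]$.

\begin{theorem}\label{t:ext}
Let $R>\sup_{E\in[E_{\min},E_{\max}]}R_1(E)$, and let $\mathbf 1_{\ge R}$ be the indicator of $\{|x|\ge R\}$. There are $C,h_0>0$ such that, whenever $0<h\le h_0$, $E\in[E_{\min},E_{\max}]$ and $\ep>0$,
\begin{equation}\label{e:ext}
\|\langle x\rangle^{-s}\mathbf 1_{\ge R}(P-E-i\ep)^{-1}\mathbf 1_{\ge R}\langle x\rangle^{-s}\|_{L^2(\R^n)\to L^2(\R^n)}\le C/h.
\end{equation}
\end{theorem}

For smooth coefficients, bounds of the type \eqref{e:exp} go back to Burq \cite{bu98,bu02}, and bounds of the type \eqref{e:ext} to Cardoso and Vodev \cite{cv}. Exponential growth does occur \cite{ddz}, and Datchev and Jin \cite{dj} showed that the threshold $R_1$ cannot be lowered in general. For bounded, compactly supported potentials without symmetry, Klopp and Vogel \cite{kv} and Shapiro \cite{sh} obtained the weaker bound $\exp(Ch^{-4/3}\log(1/h))$.

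The proofs in \cite{dgs} construct the resolvent kernel for each angular momentum and estimate it by WKB asymptotics and uniform Bessel function asymptotics. For low angular momenta they also use an energy estimate and, to include $n=2$, a Mellin transform analysis at the origin. The shortest earlier proof of Theorem~\ref{t:exp} that we know is Vodev's, which combines \cite[Proposition 3.1]{vo21} with \cite[Proposition 2.3]{vo22}. It avoids special functions, but it requires $n\ge3$ and does not address Theorem~\ref{t:ext}.

Here both theorems, in all dimensions $n\ge2$, are deduced from two elementary lemmas. No earlier resolvent estimate or limiting absorption principle is used. The lemmas do not need compact support, and as a by-product they give the following result.

\begin{theorem}\label{t:short}
Theorem~\ref{t:exp} remains true if compact support of $V$ is replaced by the condition $|V(r)|\le C_0\langle r\rangle^{-\rho}$ for some $C_0>0$ and $\rho>1$.
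\end{theorem}

Such an extension was anticipated in \cite{dgs} for sufficiently fast decay. The best earlier bounds that we know, all for $n\ge3$, are in \cite{vo21,vo22}. They include $\exp(Ch^{-4/3})$ for $\rho>2$, and $\exp\big(Ch^{-\rho/(\rho-1)}(\log(1/h))^{1/(\rho-1)}\big)$ for $\rho>4$.

\subsection{Ideas from the proofs}
Separation of variables leads to an ordinary differential equation for a function $u(r)$, with an angular momentum $\mu\ge0$ as a parameter. We control $u$ on an interval $(t,\infty)$ by applying Gronwall's inequality to the energy
\[
|hu'|^2+(E-kr^{-2})|u|^2,
\]
where $k\ge0$ is at our disposal. We control $u$ near the origin by positivity of the quadratic form of $P-E$.

These ingredients are not new. The energy method comes from \cite{cv,da}, and its one dimensional form with an exponential weight from Datchev and Shapiro \cite{ds}. The localization identity \eqref{e:loc} is the one behind Agmon estimates \cite{ag}. Treating low and high angular momenta separately is common to \cite{vo21,dgs,vo22}. Our plan is closest to that of Vodev \cite{vo21,vo22}, who uses this energy, both with and without the centrifugal term, together with ellipticity for $r\lesssim\mu$. The simplification comes from three changes.

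First, we do not cut off $u$ in the energy estimate, but stop the integration at $r=t$. In place of commutator terms there is a single boundary term, $(E-kt^{-2})|u(t)|^2$. For low angular momenta it has the good sign, so nothing has to be absorbed and no large parameter is needed. One lemma then covers all angular momenta.

Second, we prove the estimate near the origin in $\R^n$, before conjugating by $r^{(n-1)/2}$. The negative potential $-h^2/(4r^2)$ of dimension two does not appear there, and Poincar\'e's inequality supplies positivity even for $\mu=0$. This replaces the Mellin transform.

Third, for high angular momenta the boundary term is removed by averaging $t$ over any fixed interval under the barrier. Hence the division between low and high can be placed just above $\mu^2=M_0$, and the sharp radius in Theorem~\ref{t:ext} is reached with no analysis of turning points.

Section~\ref{s:red} reduces Theorems~\ref{t:exp} and~\ref{t:ext} to a statement about one spherical harmonic. Section~\ref{s:lem} contains the two lemmas, and Section~\ref{s:proof} completes the proof. Theorem~\ref{t:short}, which is not used elsewhere, is proved in Appendix~\ref{s:short}.

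\section{Reduction to one dimensional estimates}\label{s:red}

We may assume $h\le1$. We may also assume $\ep\le1$, since the resolvent has norm at most $1/\ep$.

Let $Y$ run through an orthonormal basis of $L^2(\US^{n-1})$ consisting of spherical harmonics. The subspaces $\{r^{-(n-1)/2}f(r)Y(\theta):f\in L^2(0,\infty)\}$ decompose $L^2(\R^n)$ orthogonally, and they are preserved by the resolvent and by multiplication by bounded radial functions. It is therefore enough to prove \eqref{e:exp} and \eqref{e:ext} on each of them, uniformly in $Y$. So let $-h^2\Delta_{\US^{n-1}}Y=\mu^2Y$ with $\mu\ge0$, let $\langle r\rangle^sf\in L^2(0,\infty)$, and define $U\in H^2(\R^n)$ and $u$ by
\begin{equation}\label{e:pde}
(P-E-i\ep)U=r^{-(n-1)/2}f(r)Y(\theta),\qquad U=r^{-(n-1)/2}u(r)Y(\theta).
\end{equation}
Then $u\in H^2(t,\infty)$ for every $t>0$. In particular $u$ and $u'$ are locally absolutely continuous on $(0,\infty)$ and tend to zero at infinity. In polar coordinates, \eqref{e:pde} reads
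\begin{equation}\label{e:ode}
h^2u''+qu=-f-i\ep u,\qquad q=E-V-mr^{-2},\qquad m=\mu^2+\tfrac14(n-1)(n-3)h^2.
\end{equation}

Put
\[
\omega(r)=\langle r\rangle^{-2s},\qquad N=\int_0^\infty\big(h^{-2}\omega^{-1}|f|^2+h^{-1}|fu|\big)\,dr.
\]
Since $s>1/2$, the weight $\omega$ is integrable and $r\omega\le1$. From now on $C$ denotes positive constants independent of $h$, $\ep$, $E$, $Y$ and $f$, and smallness of $h$ is meant with the same uniformity.

\begin{proposition}\label{p:main}
Let $R$ be as in Theorem~\ref{t:ext}. For $h$ small enough,
\begin{equation}\label{e:main}
\int_0^\infty\omega|u|^2\,dr\le e^{C/h}N,\qquad \int_R^\infty\omega|u|^2\,dr\le CN.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{t:exp} and~\ref{t:ext}, given Proposition~\ref{p:main}]
Take $(r_0,A)=(0,e^{C/h})$ for the first theorem and $(r_0,A)=(R,C)$ for the second. Let $f$ vanish on $(0,r_0)$, and put
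\[
X^2=\int_{r_0}^\infty\omega|u|^2\,dr,\qquad Z^2=h^{-2}\int_{r_0}^\infty\omega^{-1}|f|^2\,dr.
\]
By \eqref{e:main} and the Cauchy--Schwarz inequality, $X^2\le AN\le A(Z^2+XZ)$. Hence $X\le(A+1)Z$, and the operator norm in question is at most $(A+1)/h$.
\end{proof}

\section{Two estimates for fixed angular momentum}\label{s:lem}

In this section we only use that $V$ is real and bounded. We write $\|\cdot\|$ for the norm of $L^2(\R^n)$, and set
\[
K=E_{\max}+\|V\|_{L^\infty},\qquad \kappa=\tfrac12(K+1)^{-1/2}.
\]
The first estimate applies near the origin.

\begin{lemma}\label{l:in}
Let $0<\alpha<\beta$, and suppose that $Q=h^2\beta^{-2}+\mu^2r^{-2}+V-E$ is nonnegative almost everywhere on $(0,\beta)$. Then
\[
\int_0^\alpha Q|u|^2\,dr\le N+\frac{h^2}{(\beta-\alpha)^2}\int_\alpha^\beta|u|^2\,dr.
\]
\end{lemma}

\begin{proof}
Let $\chi=\chi(r)$ be real, bounded and Lipschitz. Pair \eqref{e:pde} with $\chi^2U$ and take real parts. Since $\Re\big(\nabla U\cdot\nabla(\chi^2\overline U)\big)=|\nabla(\chi U)|^2-|\chi'U|^2$, we get
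\begin{equation}\label{e:loc}
\|h\partial_r(\chi U)\|^2+\int_0^\infty(\mu^2r^{-2}+V-E)|\chi u|^2\,dr
=\Re\int_0^\infty\chi^2f\overline u\,dr+h^2\int_0^\infty|\chi'u|^2\,dr.
\end{equation}
The term with $\mu^2$ is the angular part of $\|h\nabla(\chi U)\|^2$, and in particular it is finite.

Now let $\chi$ be $1$ on $[0,\alpha]$, $0$ on $[\beta,\infty)$, and affine in between. For $W=\chi U$ we have
\[
n\|W\|^2=-\int_{\R^n}x\cdot\nabla|W|^2\,dx\le2\beta\|W\|\,\|\partial_rW\|.
\]
As $n\ge2$, the first term of \eqref{e:loc} is therefore at least $h^2\beta^{-2}\int_0^\infty|\chi u|^2\,dr$. The lemma follows, because $\int_0^\infty|fu|\,dr\le hN\le N$.
\end{proof}

The second estimate applies away from the origin.

\begin{lemma}\label{l:out}
Let $t\ge\kappa h$, $k\ge0$ and $p=E-kr^{-2}$. Suppose that either $p>0$ on $(t,\infty)$, or $p=q$ almost everywhere on $(t,\infty)$. Put $B=|p-q|/(h\sqrt p)$ in the first case and $B=0$ in the second. If $B\in L^1(t,\infty)$, then
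\[
p(t)|u(t)|^2+E\int_t^\infty\omega|u|^2\,dr\le CN\exp\Big(\int_t^\infty B\,dr\Big),
\]
with $C$ independent of $t$ and $k$.
\end{lemma}

\begin{proof}
By \eqref{e:ode}, the energy $F=|hu'|^2+p|u|^2$ satisfies, almost everywhere,
\begin{equation}\label{e:F}
F'=p'|u|^2+2\Re\big[\big((p-q)u-f-i\ep u\big)\overline{u'}\big].
\end{equation}
On $(t,\infty)$ we have the three inequalities
\begin{gather*}
2|p-q||uu'|\le BF,\qquad 2|fu'|\le\omega|hu'|^2+h^{-2}\omega^{-1}|f|^2,\\
p'+\omega p=E\omega+kr^{-3}(2-r\omega)\ge E\omega.
\end{gather*}
Together they give
\[
F'+(B+\omega)F\ge E\omega|u|^2-S,\qquad S=h^{-2}\omega^{-1}|f|^2+2\ep|uu'|.
\]
Multiply by the bounded increasing function $w(r)=\exp\int_t^r(B+\omega)\ge1$ and integrate over $(t,\infty)$. Since $F\to0$ at infinity,
\[
F(t)+E\int_t^\infty\omega|u|^2\,dr\le w(\infty)\int_t^\infty S\,dr.
\]

As $F(t)\ge p(t)|u(t)|^2$, it remains to check that $\ep\int_t^\infty|uu'|\,dr\le CN$. Pairing \eqref{e:pde} with $U$ and taking imaginary parts gives $\ep\|U\|^2\le hN$. Then \eqref{e:loc} with $\chi=1$ gives $\ep\|h\partial_rU\|^2\le(K+1)hN$. Finally $u'Y=r^{(n-1)/2}\big(\partial_rU+\frac{n-1}{2r}U\big)$, and $h/r\le1/\kappa$ for $r\ge t$, so
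\[
2\ep\int_t^\infty|uu'|\,dr\le\frac\ep h\int_t^\infty\big(|u|^2+|hu'|^2\big)\,dr\le\frac{C\ep}h\big(\|U\|^2+\|h\partial_rU\|^2\big)\le CN.\qedhere
\]
\end{proof}

\section{Exponential and exterior estimates}\label{s:proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Fix $a,b,c$ with $\sup_E R_1(E)<a<b<c<R$, and let $h\le a/\kappa$. By \eqref{e:R1}, up to sets of measure zero,
\begin{equation}\label{e:barrier}
V=0\ \text{ on }(a,\infty),\qquad r^2(E-V)\le E\max(r,a)^2\ \text{ on }(0,\infty).
\end{equation}

\medskip\noindent\emph{Low angular momenta: $\mu^2\le Ec^2$.}
Apply Lemma~\ref{l:out} with $k=\mu^2$ and $t=R$. On $[R,\infty)$ we have $p\ge E(1-c^2/R^2)>0$ and $|p-q|\le Ch^2r^{-2}$. Hence $\int_R^\infty B\,dr\le C$, and the second bound in \eqref{e:main} follows.

For the first bound, put $\delta=\kappa(h^2+\mu^2)^{1/2}$, so that $\kappa h\le\delta\le C$ and $|m|\le C\delta^2$. Apply Lemma~\ref{l:out} with $k=0$ and $t=\delta$. Now $p=E$ and $\int_\delta^\infty|p-q|\,dr\le\|V\|_{L^1(0,\infty)}+|m|/\delta\le C$, so
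\begin{equation}\label{e:low1}
\int_\delta^\infty\omega|u|^2\,dr\le e^{C/h}N.
\end{equation}
Next apply Lemma~\ref{l:in} with $(\alpha,\beta)=(\delta,2\delta)$. On $(0,2\delta)$ we have $Q\ge(h^2+\mu^2)/(2\delta)^2-K=1$. Using \eqref{e:low1} and $\delta\le C$, we obtain
\begin{equation}\label{e:low2}
\int_0^\delta|u|^2\,dr\le N+\kappa^{-2}\int_\delta^{2\delta}|u|^2\,dr\le e^{C/h}N.
\end{equation}
Adding \eqref{e:low1} and \eqref{e:low2} gives the first bound in \eqref{e:main}.

\medskip\noindent\emph{High angular momenta: $\mu^2>Ec^2$.}
For small $h$ we have $0\le m\le2\mu^2$. Apply Lemma~\ref{l:out} with $k=m$ and $t\in[a,b]$. Then $p=q$ on $(t,\infty)$ by \eqref{e:barrier}, so
\begin{equation}\label{e:high}
\int_t^\infty\omega|u|^2\,dr\le CN+C\mu^2t^{-2}|u(t)|^2.
\end{equation}
Consider the finite quantities
\[
I=\int_0^b\mu^2r^{-2}|u|^2\,dr,\qquad J=\int_b^\infty\omega|u|^2\,dr.
\]
Averaging \eqref{e:high} over $t\in[a,b]$ gives $J\le CN+CI$. On the other hand, \eqref{e:barrier} and $E<\mu^2/c^2$ imply
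\[
\mu^2r^{-2}+V-E\ge\mu^2r^{-2}\big(1-\max(r,a)^2/c^2\big).
\]
The right side is nonnegative on $(0,c)$ and at least $(1-b^2/c^2)\mu^2r^{-2}$ on $(0,b)$. So Lemma~\ref{l:in} with $(\alpha,\beta)=(b,c)$ gives $I\le CN+Ch^2J$. For small $h$ the two inequalities yield $I+J\le CN$. Since $\mu^2r^{-2}\ge E$ on $(0,b)$, we conclude that $\int_0^\infty\omega|u|^2\,dr\le CN$, which contains both bounds in \eqref{e:main}.
\end{proof}

This finishes the proof of Theorems~\ref{t:exp} and~\ref{t:ext}.

\appendix

\section{Short range potentials}\label{s:short}

The additional idea needed for Theorem~\ref{t:short} is to choose $k$ in Lemma~\ref{l:out} so that $p$ vanishes a fixed distance inside the centrifugal barrier.

\begin{proof}[Proof of Theorem~\ref{t:short}]
Decreasing $s$ strengthens \eqref{e:exp}, so we may assume $1<2s<\rho$. By Section~\ref{s:red}, it suffices to prove the first bound in \eqref{e:main}. Put $\tau=\mu/\sqrt E$. For $r\le\tau$ we have $\mu^2r^{-2}-E\ge2E(\tau-r)/r$. Since $r|V(r)|$ is bounded and tends to zero at infinity, there is a constant $\tau_0\ge3$ such that $r|V(r)|\le E_{\min}(\tau-r)$ whenever $\tau\ge\tau_0$ and $r\le\tau-1$. Hence
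\begin{equation}\label{e:barrier2}
\mu^2r^{-2}+V-E\ge\tfrac12(\mu^2r^{-2}-E)\ge E/\tau,\qquad \tau\ge\tau_0,\quad 0<r\le\tau-1.
\end{equation}
In the same range, $\omega(r)\ge\tau^{-2}$ because $s\le1$. We distinguish three cases.

\medskip\noindent\emph{Case 1: $\tau\le\tau_0$.}
The proof of \eqref{e:low1} and \eqref{e:low2} applies, as it used only that $\mu$ is bounded and $V\in L^1\cap L^\infty$.

\medskip\noindent\emph{Case 2: $\tau_0<\tau\le e^{1/h}$.}
Apply Lemma~\ref{l:out} with $t=\tau-2\ge1$ and $k=Et^2$. Then $p(t)=0$, $p>0$ on $(t,\infty)$, and $|m-k|\le Ct$. Thus $|p-q|\le C(r^{-\rho}+tr^{-2})$, and the substitution $r=ty$ gives
\[
\int_t^\infty B\,dr\le\frac Ch\int_1^\infty\frac{y^{-\rho}+y^{-2}}{\sqrt{1-y^{-2}}}\,dy\le\frac Ch.
\]
Therefore $\int_{\tau-2}^\infty\omega|u|^2\,dr\le e^{C/h}N$. By \eqref{e:barrier2} and Lemma~\ref{l:in} with $(\alpha,\beta)=(\tau-2,\tau-1)$,
\[
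\int_0^{\tau-2}|u|^2\,dr\le C\tau\Big(N+\int_{\tau-2}^{\tau-1}|u|^2\,dr\Big)\le C\tau^3e^{C/h}N.
\]
This suffices, since $\tau^3\le e^{3/h}$.

\medskip\noindent\emph{Case 3: $\tau>\max(\tau_0,e^{1/h})$.}
As before, $0\le m\le2\mu^2$ for small $h$. Take $k=m$ and $t\ge\tau/8$. Then $p-q=V$ in \eqref{e:F}, so the proof of Lemma~\ref{l:out} goes through with $B=0$ and with $f-Vu$ in place of $f$ in the definition of $S$. It gives
\[
E\int_t^\infty\omega|u|^2\,dr\le CN+2\mu^2t^{-2}|u(t)|^2+Ch^{-2}\int_t^\infty\omega^{-1}|Vu|^2\,dr.
\]
On $(t,\infty)$ we have $h^{-2}\omega^{-2}V^2\le Ch^{-2}e^{-(2\rho-4s)/h}$. For small $h$ the last term can thus be absorbed on the left, and \eqref{e:high} holds.

Define $I$ and $J$ as in Section~\ref{s:proof}, now with $(a,b,c)=(\tau/8,\tau/4,\tau/2)$. Averaging over $t\in[a,b]$ gives $J\le CN+CI$. By \eqref{e:barrier2}, $\mu^2r^{-2}+V-E\ge\frac38\mu^2r^{-2}$ on $(0,c)$, so Lemma~\ref{l:in} gives
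\[
I\le CN+Ch^2\tau^{-2}\int_b^c|u|^2\,dr\le CN+Ch^2J.
\]
These constants do not depend on $\tau$. Hence $I+J\le CN$ for small $h$, and $\int_0^\infty\omega|u|^2\,dr\le CN$.
\end{proof}

\end{document}
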